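\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\font\Russ=wncyr10
\def\Sha{\hbox{\Russ\char88}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\NT}{\mathrm{NT}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Mazur-Tate matrices and congruences]{Mazur-Tate matrices and congruences
for derivatives of twisted Hasse-Weil $L$-functions}
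\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an abelian variety and a cyclic extension of number fields of odd
$p$-power degree, Bley and Macias Castillo have expressed the $p$-component of
the refined Birch and Swinnerton-Dyer conjecture in terms of N\'eron-Tate and
Mazur-Tate heights. We give a short proof of their theorem, under the same
hypotheses, by choosing bases of the Selmer complex in which the differential is
given by the Mazur-Tate heights themselves. We also correct two points in the
definition of the equivariant regulator, and show that both corrections are
needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix an abelian variety $A$ over a number field $k$ and a finite Galois extension
$F/k$ with group $G$. The leading terms at $z=1$ of the twists of the Hasse-Weil
$L$-function of $A$ by the characters of $G$ are expected to satisfy integral
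congruences. Predictions of this kind go back to Mazur and Tate \cite{mt} and
involve the height pairings that they constructed in \cite{mtbi}. A general
formulation is the refined Birch and Swinnerton-Dyer conjecture of Burns and
Macias Castillo \cite{rbsd}, which is equivalent to a case of the equivariant
Tamagawa number conjecture.

Suppose from now on that $G$ is cyclic of order $p^n$ with $p$ an odd prime.
Under hypotheses which make $\Zp\otimes A(F)$ a permutation module, Bley and
Macias Castillo \cite{bm1} reduced the $p$-component of the conjecture to the
assertion that a certain element is a unit of $\Zp[G]$. That element depended on
an inexplicit matrix representing a Yoneda $2$-extension. The main theorem of
their later article \cite[Thm.~2.1]{bm3} replaces this matrix by a computable
matrix $\Psi$ of Mazur-Tate heights.

The proof in \cite{bm3}, which is the only one we know of, has four stages. The
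extension class of the Selmer complex is first represented by an automorphism of
a Mordell-Weil group, using \cite[Lem.~4.2, 4.3]{bm1}. The Euler characteristic
is then computed using \cite[Prop.~4.4]{bm1}. Next, the matrix of the inverse
automorphism is shown to give one particular lift of the Mazur-Tate heights, up
to sign \cite[Prop.~3.2]{bm3}. Finally, other lifts are compared with this one
\cite[Lem.~3.3--3.5]{bm3}, by means of further extension classes and
\cite[Lem.~4.7]{omac}.

In this note we start instead from the given matrix $\Psi$ and adapt a basis of
the Selmer complex to it. In that basis the differential is exactly $-\Psi$
times an explicit diagonal matrix (Proposition \ref{basis}). The reason is
elementary: an invariant linear form on a permutation module is a norm if its
value on each basis vector is divisible by the order of the stabiliser, and
these orders are precisely the moduli to which the Mazur-Tate heights are
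defined. The theorem then follows from one block diagonal determinant. No
extension classes occur, and there are no lifts to compare.

Our arithmetic input consists of the three general facts about the Selmer complex
that \cite{bm3} also takes from \cite{rbsd}; they are stated in
\S\ref{selmer}. The proof invokes no result of \cite{bm1}, \cite{bm3} or
\cite{omac}. It does borrow ideas from earlier work. The factorisation of norms
behind (\ref{alllevels}) is used in \cite[Prop.~3.2]{bm3}, and the determinant is
evaluated one character at a time as in \cite{bm1}. The principle that height
pairings can be read from a matrix presenting a Selmer group appears in work of
Bertolini and Darmon \cite{bd}, of Mazur and Rubin \cite{mr} and of Burns and
Macias Castillo \cite{omac}.

Our statement departs from the printed text of \cite{bm3} at two points in the
definition of the regulator. The sign must be taken separately for each
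character, and the lifts that define $\Psi$ must be constant on certain Galois
orbits. The first is what the argument of \cite{bm3} actually produces, and the
second is used there tacitly. Neither restricts $A$, $F/k$ or the choice of
points. Section \ref{comparison}, which is not needed for the proof, shows that
neither can be omitted.

\subsection{General notation}

We put $R:=\Zp[G]$ and fix a generator $\sigma$ of $G$. The ring $R$ is local
with maximal ideal $\fm=(p,\sigma-1)$. The sum of the elements of a finite group
$\Gamma$ is written $\Tr_\Gamma$, and the augmentation ideal of $\Zp[\Gamma]$ is
written $I_p(\Gamma)$. For $0\le r\le n$ we set
\[
J_r:=\langle\sigma^{p^r}\rangle,\quad \Gamma_r:=G/J_r,\quad F_r:=F^{J_r},\quad
T_r:=\Tr_{J_r},\quad \omega_r:=\sigma^{p^r}-1 .
\]
On any free $R$-module one has
\begin{equation}\label{free}
\ker(\omega_r)=\im(T_r)\quad\text{and}\quad\ker(T_r)=\im(\omega_r).
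\end{equation}
A character $\psi\in\widehat G$ has idempotent
$e_\psi:=|G|^{-1}\sum_{g}\psi(g)g^{-1}$, and $t_\psi$ is defined by
$\ker(\psi)=J_{t_\psi}$. An isomorphism $j:\CC\cong\Cp$ is used to view $\psi$ as
$\Cp$-valued, and induces $j_*:\CC[G]\to\Cp[G]$. For an abelian group $M$ we put
$M_p:=\Zp\otimes M$. For an $R$-module $M$ we put
$\Cp M:=\Cp\otimes_{\Zp}M$ and $M^*:=\Hom_{\Zp}(M,\Zp)$, with
$(gf)(m)=f(g^{-1}m)$.

\section{Statement of the main result}

\subsection{The hypotheses}

Let $d$ be the dimension of $A$ and $A^t$ its dual. The hypotheses are those of
\cite[\S2.1]{bm3}:
\begin{itemize}
\item[(a)] neither $A(k)$ nor $A^t(k)$ has a point of order $p$;
\item[(b)] all Tamagawa numbers of $A$ over $k$ are prime to $p$;
\item[(c)] the reduction of $A$ is good at each place above $p$;
\item[(d)] the extension $F/\QQ$ is unramified at $p$;
\item[(e)] the reduction of $A$ is good at each place that ramifies in $F/k$;
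\item[(f)] at each such place, the group of points of the reduction over the
residue field has order prime to $p$;
\item[(g)] the Tate-Shafarevich group $\Sha(A_F)$ is finite;
\item[(h)] the $p$-primary group $\Sha_p(A_{F_r})$ is trivial for $0\le r<n$;
\item[(i)] $H^1(\Gal(k(A[p^n])/k),A[p^n])=0$.
\end{itemize}

\subsection{N\'eron-Tate regulators}

For integers $m_0,\dots,m_n\ge0$ with sum $N$, let $\calI$ be the
lexicographically ordered set of pairs $a=(r,i)$ with $0\le r\le n$ and
$1\le i\le m_r$. We call $|a|:=r$ the level of $a$. We suppose given points
$P_a\in A(F_{|a|})$ and $P^t_a\in A^t(F_{|a|})$ such that
\begin{equation}\label{points}
A(F)_p=\bigoplus_{a\in\calI}\Zp[\Gamma_{|a|}]P_a,\qquad
A^t(F)_p=\bigoplus_{a\in\calI}\Zp[\Gamma_{|a|}]P^t_a,
\end{equation}
where the summands indexed by $a$ are free of rank one over
$\Zp[\Gamma_{|a|}]$. (These points are part of the data of the theorem. For their
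existence see \cite[Prop.~2.2]{bm1}.)

For an $\calI\times\calI$ matrix $M$ over $\CC[G]$ or $\Cp[G]$ we put
\[
\varepsilon_\psi(M):=\det\bigl(\psi(M_{a,b})\bigr)_{|a|,|b|\ge t_\psi},
\]
an empty determinant being $1$. With $\langle\,,\rangle_{A_F}$ the N\'eron-Tate
pairing over $F$, we define a matrix $H$ by
$H_{b,a}:=\sum_{g\in G}\langle gP^t_b,P_a\rangle_{A_F}\,g^{-1}$ and set
\[
m_\psi:=\sum_{r=t_\psi}^n(n-r)m_r,\qquad
\Reg^{\NT}_\psi:=p^{-2m_\psi}\varepsilon_\psi(H),\qquad
\delta_\psi:=\prod_{r<t_\psi}\psi(\omega_r)^{m_r}.
\]

\subsection{Mazur-Tate regulators}

Under the above hypotheses all points are locally normed after tensoring with
$\Zp$ \cite[Prop.~6.3(ii)]{rbsd}. For each $\ell<n$ there is therefore a
Mazur-Tate pairing
\[
\langle\,,\rangle^{\MT}_{F/F_\ell}:A^t(F_\ell)_p\times A(F_\ell)_p
\longrightarrow I_p(J_\ell)/I_p(J_\ell)^2 .
\]
Its target is cyclic of order $|J_\ell|$, generated by the class of
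$\omega_\ell$.

A \emph{Mazur-Tate matrix} is an $\calI\times\calI$ matrix $\Psi$ over $R$ of the
following form. If $a$ or $b$ has level $n$, then $\Psi_{a,b}$ is the
corresponding entry of the identity matrix. Otherwise put $r=|a|$, $s=|b|$ and
$\ell=\max(r,s)$, and write $\sum_{\gamma\in\Gamma_r}c_{a,b}(\gamma)\gamma$ for
the image of $\Psi_{a,b}$ in $\Zp[\Gamma_r]$. We require that, for all
$\gamma\in\Gamma_r$ and $g\in J_s$,
\begin{align}
c_{a,b}(\gamma)\,\omega_\ell&=\langle P^t_b,\gamma P_a\rangle^{\MT}_{F/F_\ell}
\quad\text{in }I_p(J_\ell)/I_p(J_\ell)^2,\label{lift}\\
c_{a,b}(g\gamma)&=c_{a,b}(\gamma).\label{invariant}
\end{align}
Condition (\ref{lift}) is the defining equality of \cite[\S2.3]{bm3}, written one
coefficient at a time. Condition (\ref{invariant}) is empty unless $s<r$. Both
hold if one takes $c_{a,b}(\gamma)$ to be the least non-negative integer
satisfying (\ref{lift}), since (\ref{alllevels}) below shows that the right-hand
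side of (\ref{lift}) is constant on $J_s$-orbits.

\subsection{The equivariant regulator}

\begin{definition}\label{reg}
Put $N_\psi:=\sum_{t_\psi\le r<n}m_r$. For a Mazur-Tate matrix $\Psi$ and an
isomorphism $j:\CC\cong\Cp$ we set
\[
\Reg_{A,F/k,j}:=\sum_{\psi\in\widehat G}(-1)^{N_\psi}\,
\frac{j(\Reg^{\NT}_\psi\cdot\delta_\psi)}{\varepsilon_\psi(\Psi)}\,e_\psi .
\]
\end{definition}

\subsection{Statement of the result}

As in \cite{bm3}, we assume that the twisted $L$-functions continue analytically
to $z=1$. The analytic side of the conjecture is the element
\[
\calL^*_{A,F/k}:=\sum_{\psi\in\widehat G}
\frac{L^*_{S_{\rm r}}(A,\check\psi,1)\,\tau^*(\QQ,\ind_k^\QQ\psi)^d}
{\Omega_A^\psi\,w_\psi^d}\,e_\psi\ \in\ \CC[G]^\times
\]
of \cite[Thm.~6.5]{rbsd}. It is formed from the leading terms at $z=1$, with the
Euler factors at places ramified in $F/k$ removed, from modified Galois-Gauss
sums and from periods. Its precise shape plays no role below.

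\begin{theorem}\label{main}
Suppose that (a)--(i) hold and that $\Sha_p(A_F)=0$. Choose any points satisfying
(\ref{points}) and any Mazur-Tate matrix $\Psi$.

Then $\Reg_{A,F/k,j}$ is a well defined element of $\Cp[G]^\times$, and its class
modulo $\Zp[G]^\times$ does not depend on the points, on $\sigma$ or on $\Psi$.
The $p$-component of the refined Birch and Swinnerton-Dyer conjecture holds if
and only if
\[
\frac{j_*(\calL^*_{A,F/k})}{\Reg_{A,F/k,j}}\in\Zp[G]^\times
\quad\text{for every } j:\CC\cong\Cp .
\]
\end{theorem}

\section{The proof of Theorem \ref{main}}

\subsection{The Selmer complex}\label{selmer}

Let $C$ be the classical $p$-adic Selmer complex of $A$ and $F/k$
\cite[Def.~2.3]{rbsd}. We use three results of Burns and Macias Castillo, each
valid under the hypotheses of Theorem \ref{main}, with the conventions recalled
in \cite[\S3]{bm3}.

\smallskip
\noindent\textbf{(S1)} \cite[Prop.~6.3]{rbsd}. \emph{The complex $C$ is perfect
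over $R$ and acyclic outside degrees $1$ and $2$, with $H^1(C)=A^t(F)_p$ and
$H^2(C)=A(F)_p^*$.}
\smallskip

Truncating a bounded complex of finitely generated projective modules, we
represent $C$ by a complex $X\to Y$ in degrees $1$ and $2$. This gives an exact
sequence
\[
0\longrightarrow A^t(F)_p\longrightarrow X\xrightarrow{\ \partial\ }Y
\xrightarrow{\ \pi\ }A(F)_p^*\longrightarrow 0
\]
with $Y$ projective and $X$ of finite projective dimension. As $X$ is also
$\Zp$-free, it is projective over the group ring $R$. Since $R$ is local, $X$ and
$Y$ are free. We state the other two results in terms of any such
representative.

Let $h:\Cp A^t(F)_p\to\Cp A(F)_p^*$ be the isomorphism induced by
$Q\mapsto j\langle Q,-\rangle_{A_F}$. Let $\lambda:\Cp X\to\Cp Y$ be any
$\Cp[G]$-linear map which satisfies $\pi\lambda=h$ on $\Cp\ker(\partial)$ and
equals $\partial$ on a $\Cp[G]$-complement of this submodule. Then $\lambda$ is
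bijective. Its determinant with respect to $R$-bases of $X$ and $Y$ has a class
\[
\chi_j\in\Cp[G]^\times/R^\times\cong K_0(R,\Cp[G])
\]
which is, by definition, the refined Euler characteristic of $(C,h)$. It depends
only on this pair.

\smallskip
\noindent\textbf{(S2)} \cite[Thm.~6.5, Rem.~6.6]{rbsd}. \emph{The $p$-component
of the refined Birch and Swinnerton-Dyer conjecture holds if and only if
$j_*(\calL^*_{A,F/k})$ represents $\chi_j$ for every $j$.}

\smallskip
\noindent\textbf{(S3)} \cite[Thm.~10.3]{rbsd}, for the extension $F/F_\ell$.
\emph{The Mazur-Tate pairing is minus the Bockstein pairing of $C$, viewed over
$\Zp[J_\ell]$. That is, if $Q\in A^t(F_\ell)_p$, $x\in X$ and $y\in Y$ satisfy
$T_\ell x=Q$ and $\partial x=\omega_\ell y$, then}
\[
\langle Q,P\rangle^{\MT}_{F/F_\ell}=-\pi(y)(P)\,\omega_\ell
\qquad\text{\emph{for all} }P\in A(F_\ell)_p .
\]

\begin{remark}
To apply (S3) one needs the hypotheses to pass from $F/k$ to $F/F_\ell$. This is
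clear except for (a), (b), (f) and (i). For these one uses that a $p$-group
acting on a non-zero finite abelian $p$-group fixes a non-zero element. That
gives (a), (f) and, in view of (e), also (b). For (i), the group
$\mathcal H=\Gal(F_\ell(A[p^n])/F_\ell)$ is normal of $p$-power index in
$\mathcal G=\Gal(k(A[p^n])/k)$, and $A[p^n]^{\mathcal H}=0$. Hence
$H^1(\mathcal H,A[p^n])^{\mathcal G/\mathcal H}=H^1(\mathcal G,A[p^n])=0$. So
$H^1(\mathcal H,A[p^n])$ and its subgroup $H^1(\mathcal H,A[p^{n-\ell}])$
vanish, and (i) follows by inflation.
\end{remark}

\subsection{The choice of bases}

By (\ref{points}), the set
$\calB:=\{\gamma P_a:a\in\calI,\ \gamma\in\Gamma_{|a|}\}$ is a $\Zp$-basis of
$A(F)_p$. Let $P_a^*$ be the vector dual to $P_a$ in the dual basis. Then
$\gamma P_a^*$ is dual to $\gamma P_a$, so that
$A(F)_p^*=\bigoplus_a(R/\omega_{|a|}R)P_a^*$.

If a matrix of $\partial$ has a unit entry, then row and column operations split
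off an acyclic summand $R\to R$. We may therefore assume that
$\partial X\subseteq\fm Y$. Then $\pi$ is bijective modulo $\fm$, so any lifts
$y_a\in Y$ of the $P_a^*$ form a basis of $Y$, and
\begin{equation}\label{image}
\partial X=\ker(\pi)=\bigoplus_{a\in\calI}\omega_{|a|}R\,y_a .
\end{equation}
The module $X$ also has rank $N$, because $A^t(F)_p$ and $A(F)_p^*$ have the same
$\Zp$-rank.

\begin{prop}\label{basis}
Let $\Psi$ be any Mazur-Tate matrix. Then $X$ has an $R$-basis
$(x_b)_{b\in\calI}$ such that
\begin{equation}\label{normalform}
T_{|b|}\,x_b=P^t_b\qquad\text{and}\qquad
\partial x_b=-\omega_{|b|}\sum_{a\in\calI}\Psi_{a,b}\,y_a .
\end{equation}
Moreover $\det(\Psi)\in R^\times$.
\end{prop}

We first deduce the theorem from this, and then prove the proposition.

\subsection{The Euler characteristic}

Fix $\psi\in\widehat G$. Let $L$ be the set of indices of level less than
$t_\psi$ and let $U:=\calI\setminus L$. Thus $\psi(\omega_{|a|})=0$ exactly when
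$a\in U$. For $a\in U$ and $b\in L$ the element $\omega_{|b|}\Psi_{a,b}$ maps to
zero in $\Zp[\Gamma_{|a|}]$ by (\ref{invariant}) (trivially so if $|a|=n$), and
hence $\psi(\Psi_{a,b})=0$. So $\psi(\Psi)$ is block triangular and, with
$\Psi_L:=(\Psi_{a,b})_{a,b\in L}$,
\begin{equation}\label{blocks}
\psi(\det\Psi)=\psi(\det\Psi_L)\cdot\varepsilon_\psi(\Psi).
\end{equation}
In particular $\varepsilon_\psi(\Psi)\ne0$.

Expanding $h(P^t_b)$ in the basis dual to $\calB$ gives
\[
h(P_b^t)=\sum_{a}\sum_{\gamma\in\Gamma_{|a|}}
j\langle P^t_b,\gamma P_a\rangle_{A_F}\,\gamma P_a^*
=\sum_a p^{|a|-n}\,j_*(H_{b,a})P_a^* .
\]
For $b\in L$ both $e_\psi P^t_b$ and $e_\psi P^*_b$ vanish. For $b\in U$ one has
$e_\psi x_b=p^{|b|-n}e_\psi P^t_b$ by (\ref{normalform}), so these vectors form a
basis of $e_\psi\Cp\ker(\partial)$. We may therefore define $\lambda$ on
$e_\psi\Cp X$ by
\[
\lambda(e_\psi x_b):=
\begin{cases}
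-\psi(\omega_{|b|})\sum_{a\in L}\psi(\Psi_{a,b})\,e_\psi y_a, & b\in L,\\[4pt]
p^{|b|-n}\sum_{a\in U}p^{|a|-n}\,j(\psi(H_{b,a}))\,e_\psi y_a, & b\in U.
\end{cases}
\]
This matrix is block diagonal, with determinant
\[
(-1)^{|L|}\,j(\delta_\psi)\,\psi(\det\Psi_L)\cdot j(\Reg^{\NT}_\psi).
\]
Now use (\ref{blocks}) and $|L|=N-m_n-N_\psi$, and let $\psi$ vary. We obtain
\[
\det(\lambda)=(-1)^{N-m_n}\det(\Psi)\cdot\Reg_{A,F/k,j}.
\]
Since $\det(\Psi)\in R^\times$, the element $\Reg_{A,F/k,j}$ is invertible and
represents $\chi_j$. Its class is thus independent of all choices, and
Theorem \ref{main} follows from (S2). \qed

\subsection{The proof of Proposition \ref{basis}}

We begin by constructing elements $x_b$ that satisfy (\ref{normalform}). Put
$s:=|b|$. If $s=n$, then $T_s=1$ and $\omega_s=0$, and we take $x_b:=P^t_b$.

Let $s<n$. As $\omega_sP^t_b=0$, by (\ref{free}) there is $x\in X$ with
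$T_sx=P^t_b$. As $T_s\partial x=0$, there is likewise $y\in Y$ with
$\partial x=\omega_sy$. Then $\omega_s\pi(y)=0$, so the linear form $\pi(y)$ is
$J_s$-invariant. For $s\le\ell<n$ the element
$\nu:=\sum_{0\le i<p^{\ell-s}}\sigma^{ip^s}$ satisfies $T_\ell\nu=T_s$ and
$\nu\omega_s=\omega_\ell$. So (S3) applies to $\nu x$ and $y$, and gives
\begin{equation}\label{alllevels}
\langle P^t_b,P\rangle^{\MT}_{F/F_\ell}=-\pi(y)(P)\,\omega_\ell
\qquad\text{for } s\le\ell<n\text{ and }P\in A(F_\ell)_p .
\end{equation}

Put $z:=\sum_a\Psi_{a,b}y_a$ and $f:=\pi(y+z)$. The value of $\pi(z)$ at
$\gamma P_a$ is $c_{a,b}(\gamma)$ if $|a|<n$, and is $0$ if $|a|=n$. Hence $f$ is
$J_s$-invariant by (\ref{invariant}). The stabiliser in $J_s$ of
$P=\gamma P_a\in\calB$ is $J_\ell$ with $\ell=\max(|a|,s)$. Its order divides
$f(P)$: for $\ell<n$ this follows by comparing (\ref{lift}) with
(\ref{alllevels}), and for $\ell=n$ it is trivial.

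Choose one point $P$ in each $J_s$-orbit of $\calB$. Let $f'\in A(F)_p^*$ send
each chosen $P$ to $f(P)$ divided by the order of its stabiliser in $J_s$, and
send the rest of $\calB$ to $0$. Then $f=T_sf'$. If $w\in Y$ lifts $f'$, it
follows that
\[
y+z=T_sw+\partial v\quad\text{for some }v\in X .
\]
We set $x_b:=x-\omega_sv$. Since $T_s\omega_s=0$, we get $T_sx_b=P^t_b$ and
$\partial x_b=\omega_s(y-\partial v)=-\omega_sz$. This is (\ref{normalform}).

To see that the $N$ elements $x_b$ form a basis, it suffices by Nakayama's lemma
to show that they are linearly independent in $X/\fm X$. Suppose that
$\sum_b u_bx_b\in\fm X$ with $u_b\in\Zp$. Multiplying by $\Tr_G$, and using that
$Y$ is torsion-free, we find
\[
\sum_bu_b\Tr_{\Gamma_{|b|}}P^t_b\ \in\ pX\cap\ker(\partial)=pA^t(F)_p .
\]
By (\ref{points}), every $u_b$ is then divisible by $p$, as required.

Finally, let $D$ be the diagonal matrix with entries $\omega_{|a|}$. By
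(\ref{image}) and (\ref{normalform}), the columns of $\Psi D$ and those of $D$
span the same submodule of $R^N$. Their minors of size $N-m_n$ therefore generate
the same ideal. Both matrices vanish in the rows and columns of level $n$, so
this says that
\[
\det(\Psi)\,\Delta R=\Delta R,\qquad\text{where }
\Delta:=\prod_{r<n}\omega_r^{m_r}.
\]
A faithful character does not vanish on $\Delta$, so $\Delta R\ne0$. Nakayama's
lemma now shows that $\det(\Psi)\notin\fm$. \qed

\section{Comparison with the original definition}\label{comparison}

We end by justifying the two differences between Definition \ref{reg} and
\cite[Def.~2.4]{bm3}.

\subsection{The sign}

The formula in \cite{bm3} has a single factor $(-1)^{N-m_n}$ in place of our
factors $(-1)^{N_\psi}$. The argument given there leads to the denominators
$\varepsilon_\psi(\Lambda)$, where, by \cite[Prop.~3.2]{bm3}, the matrix
$\Lambda$ is obtained from a Mazur-Tate matrix $\Psi$ by negating the block of
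levels less than $n$. Since
$\varepsilon_\psi(\Lambda)=(-1)^{N_\psi}\varepsilon_\psi(\Psi)$, that argument
also yields Definition \ref{reg}. Equivalently, the printed formula is correct if
$\Psi$ is formed from $-\langle\,,\rangle^{\MT}$, which is the pairing evaluated
in \cite[\S4]{bm3}. The sign comes from (S3); it is used in the same form in
\cite{bks}, and the comparison is extended to derived heights in \cite{ms}.

Read literally, the printed formula differs from ours by the factor
\[
\eta:=\sum_{\psi\in\widehat G}(-1)^{m_0+\dots+m_{t_\psi-1}}e_\psi .
\]
If $m_0,\dots,m_{n-1}$ are all even, then $\eta=1$. Otherwise $\eta^2=1$ and
$\eta\ne\pm1$, so $\eta$ does not lie in the local ring $R$. In that case
Theorem \ref{main} shows that the literal criterion fails whenever the conjecture
holds.

\subsection{The lifts}

Only (\ref{lift}) is imposed in \cite[\S2.3]{bm3}. However,
\cite[Lem.~3.5]{bm3} treats $P^t_b\mapsto\sum_a\Psi_{a,b}P^t_a$ as an
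endomorphism of the $R$-module $A^t(F)_p$, and such an endomorphism exists
precisely when (\ref{invariant}) holds. The condition is empty if at most one
level less than $n$ occurs, and in particular if $n=1$.

In general it cannot be dropped. Suppose that $n=2$ and
$(m_0,m_1,m_2)=(1,1,0)$, label the two indices by their levels, and let $\Psi$ be
a Mazur-Tate matrix. By (\ref{invariant}) we have $\Psi_{1,0}\in\fm$, so
$\Psi_{0,0}$ is a unit by Proposition \ref{basis}. Then (\ref{alllevels}) shows
that $\langle P^t_0,P_0\rangle^{\MT}_{F/F_1}\ne0$. After replacing $P_1^t$ by
$P_1^t+P_0^t$ if necessary, and choosing $\Psi$ anew, we may thus assume that
$\Psi_{0,1}$ is a unit.

Now add $p$ to $\Psi_{1,0}$. This preserves (\ref{lift}), because $|J_1|=p$. It
changes $\varepsilon_\psi(\Psi)$ only for the trivial character $\mathbf 1$, and
it multiplies $\sum_\psi\varepsilon_\psi(\Psi)e_\psi$ by $1+pue_{\mathbf 1}$ for
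some $u\in\Zp^\times$. As $|G|=p^2$, this factor does not belong to $R$. So
(\ref{lift}) alone does not determine the class of the regulator.

\begin{thebibliography}{10}

\bibitem{bd} M. Bertolini, H. Darmon,
Derived heights and generalized Mazur-Tate regulators,
Duke Math. J. \textbf{76} (1994) 75--111.

\bibitem{bm1} W. Bley, D. Macias Castillo,
Congruences for critical values of higher derivatives of twisted Hasse-Weil
$L$-functions, J. reine angew. Math. \textbf{722} (2017) 105--136.

\bibitem{bm3} W. Bley, D. Macias Castillo,
Congruences for critical values of higher derivatives of twisted Hasse-Weil
$L$-functions, III, arXiv:1912.11260. (All references are to the arXiv text.)

\bibitem{bks} D. Burns, M. Kurihara, T. Sano,
On derivatives of Kato's Euler system and the Mazur-Tate Conjecture,
arXiv:2103.11535.

\bibitem{omac} D. Burns, D. Macias Castillo,
Organising matrices for arithmetic complexes,
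Int. Math. Res. Notices \textbf{2014}, no.~10, 2814--2883.

\bibitem{rbsd} D. Burns, D. Macias Castillo,
On refined conjectures of Birch and Swinnerton-Dyer type for Hasse-Weil-Artin
$L$-series, Mem. Amer. Math. Soc. \textbf{297} (2024); arXiv:1909.03959.
(Numbering as cited in \cite{bm3}.)

\bibitem{ms} D. Macias Castillo, T. Sano,
On Selmer complexes, Stark systems and derived $p$-adic heights,
arXiv:2603.23978.

\bibitem{mr} B. Mazur, K. Rubin,
Organizing the arithmetic of elliptic curves,
Adv. Math. \textbf{198} (2005) 504--546.

\bibitem{mtbi} B. Mazur, J. Tate,
Canonical height pairings via biextensions,
in: Arithmetic and Geometry, vol.~1, Progr. Math. \textbf{35} (1983) 195--237.

\bibitem{mt} B. Mazur, J. Tate,
Refined conjectures of the Birch and Swinnerton-Dyer type,
Duke Math. J. \textbf{54} (1987) 711--750.

\end{thebibliography}

\end{document}
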